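# A short proof that random goods admit an envy-free and Pareto-optimal allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Gölz proved that $m=\Omega(n\log n)$ indivisible goods with random values, drawn from agent-specific distributions, can with high probability be divided among $n$ agents in an envy-free and fractionally Pareto-optimal way, in polynomial time. We give a short, self-contained proof by analysing a one-line auction on the realised values. The proof needs only an upper bound on the densities, and the algorithm needs no access to the distributions. It works down to the optimal order $m=\Theta(n\log n/\log\log n)$, which closes the gap that Bai and Gölz left open.

## 1. Introduction

There are $n$ agents and a set $M$ of $m$ items. Agent $i$ has value $u_i(g)\in[0,1]$ for item $g$. For any function $f$ on items, write $f(S)=\sum_{g\in S}f(g)$.

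An *allocation* is a partition $(A_1,\dots,A_n)$ of $M$. Agent $i$ *envies* $j$ if $u_i(A_j)>u_i(A_i)$, and the allocation is *envy-free* if nobody envies anybody. It is *fractionally Pareto-optimal* (fPO) if no allocation, even one that splits items, makes some agent better off and none worse off.

### Previous results

The main theorem of Bai and Gölz is the following.

> **Theorem A** ([1, Theorem 3]). Fix $0<p<q$. Let all values be independent, with agent $i$'s values drawn from a distribution $\mathcal D_i$ whose support is an interval in $[0,1]$ and whose density lies between $p$ and $q$ on that interval. If $m=\Omega(n\log n)$ and $n\to\infty$, then with probability tending to 1 an envy-free and fPO allocation exists and can be found in polynomial time.

Their proof has three stages.

1. They find multipliers $\beta_i$ such that every agent is about equally likely to maximise $\beta_iu_i(g)$. Exact multipliers come from Sperner's lemma. Approximate ones, which suffice, come from an algorithm that rests on three structural lemmas about the winning probabilities and uses an oracle for those probabilities.
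2. They prove a constant gap between an agent's expected value for an item she wins and for an item someone else wins. This takes a bound on ratios of multipliers, a lemma on the overlap of rescaled supports, two inequalities for conditional expectations, and an integral estimate.
3. They apply Chernoff bounds.

I know of no other proof of Theorem A. Recent work of Halpern, Psomas and Zhang [8] builds on it under the original hypotheses.

For identically distributed agents, Dickerson et al. [6] obtained envy-freeness and Pareto-optimality at order $n\log n$. Kale, Kulkarni and Garg [9] treat distributions that vary with the item. Garg, Narayan and Shen [7] combine envy-freeness with truthfulness in expectation, at order $n\log n$, in a model that allows correlation.

For envy-freeness alone, Manurangsi and Suksompong showed that order $n\log n/\log\log n$ is sufficient [11] and in general necessary [10]. Bai and Gölz extended the sufficiency to their model. They left open whether this order suffices together with Pareto-optimality, even for identically distributed agents.

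### What is new

We give a short proof of the following stronger statement.

> **Theorem 1.** There is a deterministic polynomial-time algorithm that reads only the values $u_i(g)$, always returns an fPO allocation, and has the following property. Fix $q\ge1$. Suppose that the $nm$ values are independent and that each has a density on $[0,1]$ bounded above by $q$. If
> $$m\ \ge\ 36\,q\,n\,\frac{\ln m}{\ln\ln m},\tag{1}$$
> then the allocation is envy-free with probability $1-O_q(1/m)$ as $m\to\infty$.

**Theorem 1 implies Theorem A.** For large $n$, condition (1) holds whenever $m\ge72\,q\,n\ln n/\ln\ln n$. Indeed, if $m\le n^2$, then $\ln m/\ln\ln m\le 2\ln n/\ln\ln n$. If $m>n^2$, then $m/n>\sqrt m$. In particular, (1) holds when $m=\Omega(n\log n)$, whatever the implied constant. It also holds when $m\to\infty$ and $n=O(m/\log m)$, the alternative regime mentioned in [1].

Theorem 1 needs no lower bound on the densities, no assumption on the supports and no oracle. Every agent–item pair may have its own distribution.

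The order $n\log n/\log\log n$ is optimal. For some $c>0$, if the values are uniform on $[0,1]$ and $m=(\lfloor c\log n/\log\log n\rfloor+\frac12)n$, then with high probability no envy-free allocation exists ([10], as stated in [1, Proposition 1]).

As in [1], arithmetic on values has unit cost. I have chosen parameters to keep the proof short, so the running time is a much larger polynomial than the $O(n^3+nm)$ that [1] achieves with its oracle.

### The idea and its sources

We give all agents the same budget and let an auction set prices. Agent $i$ can then envy $j$ only if she lost $j$'s entire bundle by a total margin of at most 2. Her losing bids have essentially no influence on the prices, so such a coincidence is very unlikely.

This replaces all three stages above. We use no fixed-point theorem, no analysis of winning probabilities, no gap between expectations and no Chernoff bound. The main quantitative tool is the volume of a simplex.

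Several ideas are borrowed. That equal budgets prevent envy for divisible goods is classical (see Varian [12]), and Barman, Krishnamurthy and Vaish [2] used prices to divide indivisible goods fairly. Bai and Gölz also adjust multipliers in small steps. Lemma 2 is a discrete analogue of the maximal pacing multipliers of Conitzer et al. [5]. Lemma 5 is in the spirit of the isolation arguments of Beier and Vöcking [3]. Lemma 6 is a weighted version of the sampling trick of Clarkson and Shor [4]. The proof uses no result from these papers.

## 2. The auction

This section is deterministic. Let $\varepsilon=m^{-5}$ and $G=\{1,\,1+\varepsilon,\,1+2\varepsilon,\,\dots,\,m\}$, so that $|G|\le m^6$.

Given *weights* $w\in G^n$, agent $k$ *bids* $u_k(g)/w_k$ on item $g$. Each item goes to the highest bidder, with ties broken in favour of the smallest index. Let $A_k(w)$ be the bundle of agent $k$. We use one obvious fact repeatedly:

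> $(*)$ If no bid of agent $k$ rises and no bid of any other agent falls, then $k$ gains no new item.

Call $w$ *feasible* if $u_k(A_k(w))\le w_k$ for every $k$.

> **The auction.** Start from $w=(1,\dots,1)$. While some agent $k$ has $u_k(A_k(w))>w_k$, add $\varepsilon$ to the weight of the first such agent.

No bundle is worth more than $m$, so the weights stay in $G$. The auction therefore stops at a feasible vector after at most $nm^6$ rounds of $O(nm)$ operations each.

The final allocation maximises $\sum_k u_k(A_k)/w_k$, even among fractional allocations. A Pareto improvement would increase this sum, so the allocation is fPO. It remains to prove envy-freeness.

**Lemma 2 (minimality).** *Let $v\in G^n$ be feasible. If the auction is started from any vector in $G^n$ that is coordinatewise at most $v$, then it ends at a vector that is at most $v$.*

*Proof.* Suppose the current vector satisfies $w\le v$ and $w_k=v_k$. By $(*)$, $A_k(w)\subseteq A_k(v)$. Hence $u_k(A_k(w))\le v_k=w_k$, and $w_k$ is not raised in this round. ∎

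From now on, $w$ and $A_1,\dots,A_n$ denote the final weights and bundles. Define the *price* of item $g$ and agent $i$'s *margin* on it by
$$\pi(g)=\max_k\frac{u_k(g)}{w_k}\le1,\qquad d_i(g)=w_i\,\pi(g)-u_i(g)\ge0 .$$
Feasibility says that everyone stays within a budget of 1, since $\pi(A_k)=u_k(A_k)/w_k\le1$. Hence, for all $i$ and $k$,
$$u_i(A_k)+d_i(A_k)=w_i\,\pi(A_k)\le w_i.\tag{2}$$
A *near miss* of agent $i$ is an item $g\notin A_i$ with $d_i(g)\le\varepsilon$.

**Lemma 3 (envy forces small margins).** *If $i$ has at most one near miss and envies $j$, then*
$$d_i(A_j)\le2\qquad\text{and}\qquad |A_j|\ \ge\ u_i(A_i)\ \ge\ u_i(M)/n-2 .$$

*Proof.* We first show that $w_i\le u_i(A_i)+2$. This is clear if $w_i=1$. Otherwise, lower $w_i$ by $\varepsilon$. By Lemma 2 the new vector is infeasible. By $(*)$ no agent other than $i$ gains an item, so $i$'s new bundle must be worth more than $w_i-\varepsilon$ to her. Every item $g$ that she gains satisfies $u_i(g)\ge(w_i-\varepsilon)\pi(g)$, and so is a near miss. Therefore $w_i-\varepsilon<u_i(A_i)+1$, which gives the claim.

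By (2) and envy, $d_i(A_j)\le w_i-u_i(A_j)<w_i-u_i(A_i)\le2$. Envy also gives $|A_j|\ge u_i(A_j)>u_i(A_i)$. Finally, summing (2) over $k$ gives $u_i(M)/n\le w_i\le u_i(A_i)+2$. ∎

For an agent $i$, a number $b\in G$ and a set $H\subseteq M$, let $\mathrm{Replay}(i,b,H)$ be the auction with two changes: $u_i(g)$ is replaced by $0$ for all $g\in H$, and $i$'s weight starts at $b$. The replay never reads the *hidden* values $u_i(g)$, $g\in H$.

**Lemma 4 (losing bids can be hidden).** *If $H\cap A_i=\emptyset$, then $\mathrm{Replay}(i,w_i,H)$ ends with the same weights, bundles and prices as the original auction.*

*Proof.* Let $u'$ be the modified values and $w'$ the final weights of the replay. At weights $w$, passing from $u$ to $u'$ only lowers losing bids, so it changes no bundle and no price. It therefore suffices to show that $w'=w$.

Since $w$ is feasible for $u'$, Lemma 2 gives $w'\le w$. In particular $w'_i=w_i$, because that weight started at $w_i$.

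Now consider the allocation for values $u$ and weights $w'$. By $(*)$, agent $i$ gets a subset of $A_i$, which is worth at most $w_i=w_i'$. Again by $(*)$, each $k\ne i$ gets a subset of her final bundle in the replay, which is worth at most $w'_k$. So $w'$ is feasible for $u$, and Lemma 2 gives $w\le w'$. ∎

## 3. Small margins are unlikely

Now let the values be independent, with densities at most $q$. Almost surely they are all positive. We need two elementary facts.

- The simplex $\Delta_s(t)=\{x\in\mathbb R^s_{\ge0}:\ x_1+\dots+x_s\le t\}$ has volume $t^s/s!$, and $s!\ge(s/e)^s$.
- Every value has mean $\int_0^1\Pr[u_i(g)>t]\,dt\ge\int_0^{1/q}(1-qt)\,dt=1/(2q)$.

**Lemma 5.** *Each agent $i$ has two or more near misses with probability at most $q^2/m^2$.*

*Proof.* Fix $b\in G$ and distinct items $g,h$. The final prices $\pi'$ of $\mathrm{Replay}(i,b,\{g,h\})$ are independent of the pair $(u_i(g),u_i(h))$. If $w_i=b$ and both items are near misses, then Lemma 4 gives
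$$b\pi'(g)-u_i(g)\in[0,\varepsilon]\qquad\text{and}\qquad b\pi'(h)-u_i(h)\in[0,\varepsilon].$$
This has probability at most $(q\varepsilon)^2$. There are at most $m^8$ choices of $(b,g,h)$, and $m^8(q\varepsilon)^2=q^2/m^2$. ∎

We would like to hide all of $A_j$ in the same way. There are too many candidates for $A_j$ to take a union bound, so we choose the hidden set by tossing coins.

**Lemma 6.** *Fix agents $i\ne j$, a number $b\in G$ and an integer $s\ge1$. The event*
$$E=\{\,w_i=b,\quad |A_j|=s,\quad u_i(A_i)\le s,\quad d_i(A_j)\le2\,\}$$
*has probability at most $(16q^2)^s/s!$.*

*Proof.* After drawing the values, put each item $g$ into $H$ independently with probability $u_i(g)/2$. Let $T$ be $j$'s final bundle and $\pi'$ the final prices in $\mathrm{Replay}(i,b,H)$. Define
$$Z=\begin{cases}\displaystyle\prod_{g\in T}\frac1{u_i(g)}&\text{if }|T|=s,\ \ T\subseteq H\ \text{ and }\ \big(b\pi'(g)-u_i(g)\big)_{g\in T}\in\Delta_s(2),\\[2ex] 0&\text{otherwise.}\end{cases}$$
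We estimate $\mathbb E Z$ in two ways.

*Values first.* Fix values for which $E$ holds. Since $1-x/2\ge2^{-x}$ on $[0,1]$ and $u_i(A_i)\le s$, the probability that $H$ avoids $A_i$ and contains $A_j$ is
$$\prod_{g\in A_i}\Big(1-\frac{u_i(g)}2\Big)\prod_{g\in A_j}\frac{u_i(g)}2\ \ge\ 4^{-s}\prod_{g\in A_j}u_i(g).$$
For every such $H$, Lemma 4 gives $T=A_j$ and $\pi'=\pi$. Then $b\pi'(g)-u_i(g)=d_i(g)$, so $Z=\prod_{g\in A_j}1/u_i(g)$. Averaging over the values,
$$\mathbb EZ\ \ge\ 4^{-s}\Pr[E].$$

*Hidden set first.* Condition on $H$ and on all values that are not hidden. This determines $T$ and $\pi'$. We may assume that $|T|=s$ and $T\subseteq H$, since otherwise $Z=0$.

The pairs $(u_i(g),\mathbf 1_{g\in H})$ are independent of one another and of the other agents' values. So the hidden values are still independent after conditioning. By Bayes' rule, a hidden value $u_i(g)$ with original density $f$ now has density
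$$\frac{x f(x)}{\mathbb E\,u_i(g)}\ \le\ 2q^2x .$$
When we integrate $Z$ against these densities, the factors $x$ cancel the factors $1/u_i(g)$. The region of integration lies in a reflected and translated copy of $\Delta_s(2)$. Hence
$$\mathbb EZ\ \le\ (2q^2)^s\cdot\frac{2^s}{s!}.$$
Comparing the two estimates proves the lemma. ∎

**Proof of Theorem 1.** Let $m$ be large and put $L=\ln m/\ln\ln m$. Condition (1) implies $n\le m$. For each agent $i$, the simplex volume gives
$$\Pr\Big[u_i(M)\le \frac m{3q}\Big]\ \le\ q^m\,\frac{(m/(3q))^m}{m!}\ \le\ (e/3)^m .$$
Combine this with Lemma 5 and (1). Except with probability $m(e/3)^m+q^2/m$, every agent $i$ has at most one near miss and satisfies $u_i(M)/n\ge m/(3qn)\ge12L$.

Suppose that this holds and that some $i$ envies some $j$. By Lemma 3, the event of Lemma 6 occurs with $b=w_i$ and $s=|A_j|\ge12L-2\ge11L$. For any fixed $(i,j,b,s)$ with $s\ge11L$, that event has probability at most
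$$\Big(\frac{16eq^2}{s}\Big)^{s}\ \le\ \Big(\frac{4q^2}{L}\Big)^{11L}\ =\ m^{-11+o(1)},$$
because $L\ln L=(1-o(1))\ln m$. There are at most $m^9$ choices of $(i,j,b,s)$. The allocation therefore fails to be envy-free with probability at most
$$m(e/3)^m+q^2/m+m^{-2+o(1)}=O_q(1/m).$$
The running time and fPO were established in Section 2. ∎
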